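\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wake}{\mathrm{wake}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\anc}{\mathrm{anc}}
\newcommand{\nodes}{\mathrm{nodes}}

\title{Lower Bounding the Awake Complexity of Coloring and\\ Maximal Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sleeping model of distributed computing, a node pays only for the rounds in which it is awake. This makes symmetry breaking very cheap. Barenboim-Maimon (DISC 2021) compute a $(\Delta+1)$-coloring or a maximal independent set (MIS) in $O(\log\Delta+\log^* n)$ awake rounds, and Dufoulon-Moses-Pandurangan (PODC 2023) compute an MIS in $O(\log\log n)$ awake rounds with randomization. (Here $n$ is the number of nodes and $\Delta$ is the maximum degree.) The classical lower bounds do not apply, since a node can learn about arbitrarily distant nodes while waking only twice. It has been open whether a constant number of awake rounds suffices for these problems.

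We prove that it does not. Both problems have awake complexity $\omega(1)$, even on trees, with shared randomness, unbounded messages, and unbounded running time. For every fixed $\Delta$ and all large $n$, we determine the awake complexity of $(\Delta+1)$-coloring up to an additive constant: it lies between $\lfloor\Delta/2\rfloor$ and $\lfloor\Delta/2\rfloor+3$. For MIS we prove a lower bound of $\sqrt{\Delta}/2-1$. Hence the $\log^* n$ term of Barenboim-Maimon cannot be removed. The proof builds on the Ramsey-theoretic approach that Kumar-Lahiri-Seshadhri used for the seed length of partition oracles.
\end{abstract}

\section{Introduction}\label{sec:intro}

Coloring and maximal independent set (MIS) are the basic symmetry breaking problems of distributed computing. Their round complexity grows with the size of the network. Linial proved that $\Omega(\log^* n)$ rounds are needed even on a ring~\cite{Linial92}, and Naor extended this to randomized algorithms~\cite{Naor91}.

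Rounds are not always the scarce resource. In a battery-powered network, a node spends energy mainly when it is listening or sending. The \emph{sleeping model} of Chatterjee-Gmyr-Pandurangan~\cite{CGP20} lets each node choose the rounds in which it is awake, and charges it only for those. The \emph{awake complexity} of an algorithm is the largest number of rounds for which any node is awake. A line of work has found surprisingly small upper bounds. Barenboim-Maimon solve coloring and MIS deterministically with awake complexity $O(\log\Delta+\log^* n)$~\cite{BM21}, and Balliu-Fraigniaud-Olivetti-Rabie achieve $O(\sqrt{\log n}\,\log^* n)$~\cite{BFOR25}. With randomization, $O(\log\log n)$ is known for MIS~\cite{DMP23,GP23} and $O(\log\log\log n)$ for $(\Delta+1)$-coloring~\cite{DFRZ24}.

These results leave the question of lower bounds open. To our knowledge, no super-constant lower bound was known for either problem, even for deterministic algorithms on general graphs. There is a good reason for this. Lower bounds on rounds rest on locality, and sleeping algorithms are not local. Take a path with increasing identifiers, and let each node wake in two rounds, those numbered by its predecessor's identifier and by its own. A message then travels the whole length of the path. This trick colors a ring in $O(1)$ awake rounds, so Linial's bound is simply false in the sleeping model.

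This leads to the question that we study. Can coloring and MIS be solved in a constant number of awake rounds? Failing that, can the $\log^* n$ term be dropped from the bound of Barenboim-Maimon?

\subsection{Main Result}\label{sec:result}

We use the most permissive version of the model, which only strengthens a lower bound.

\begin{definition}\label{def:model}
The network is a graph on $n$ nodes with maximum degree at most $\Delta$. The nodes have distinct identifiers from $[n]$, and each node numbers its incident edges by ports. Initially a node knows $n$, $\Delta$, its identifier and its degree. It has private and shared random bits. Rounds are synchronous. In a round in which it is awake, a node sends an arbitrary message on each port, receives the messages of those neighbors that are awake in the same round, and updates its state. Its state determines the next round in which it wakes, or else that it halts with an output. Messages sent to a sleeping node are lost.

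An algorithm has \emph{awake complexity $A$ and error $\delta$} if, on every input, the following holds with probability at least $1-\delta$: every node halts after at most $A$ awake rounds, and the outputs are correct.
\end{definition}

There is no limit on the total number of rounds. Letting nodes know the identifiers of their neighbors in advance would change the awake complexity by at most one. We answer both questions in the negative.

\begin{theorem}\label{thm:main}
Consider any algorithm that computes an MIS, or a $(\Delta+1)$-coloring, of $n$-node trees with error $1/n$. Its awake complexity $A$ is $\omega(1)$. Specifically, $A\log A=\Omega(\log\log\log^* n)$.
\end{theorem}

For bounded degree we get much more precise bounds.

\begin{theorem}\label{thm:degree}
Fix $\Delta\ge2$ and $c\ge\Delta+1$, and let $n$ be sufficiently large. On $n$-node trees of maximum degree at most $\Delta$, with error $1/n$:
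\begin{enumerate}
\item Computing a $c$-coloring requires awake complexity at least $\lfloor\Delta/2\rfloor$.
\item Computing an MIS requires awake complexity at least $\sqrt\Delta/2-1$.
\end{enumerate}
\end{theorem}

So neither problem has an algorithm with awake complexity $O(\log\Delta)$. We complement this with a simple algorithm, which shows that the coloring bound is tight up to an additive $3$.

\begin{theorem}\label{thm:upper}
On all graphs of maximum degree at most $\Delta$, a $(\Delta+1)$-coloring and an MIS can each be computed deterministically with awake complexity $\lfloor\Delta/2\rfloor+3$.
\end{theorem}

\subsection{Main Ideas and Challenges}\label{sec:ideas}

{\bf Lower bound:} Our starting point is the seed length lower bound of Kumar-Lahiri-Seshadhri (henceforth KLS)~\cite{KLS26}. They draw vertex labels from a universe far larger than the graph, and use Ramsey theory to find a set of labels on which a given algorithm can only compare labels. They lay these labels out in increasing order, and show that the few long-range queries of the algorithm leave long stretches of the graph untouched. All vertices of such a stretch give the same output, which is fatal. We follow this plan, with a small tree whose identifiers come from the much larger set $[n]$. Each step of the plan meets a new obstacle.

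First, a sleeping algorithm cannot be made comparison-based in the usual sense. It may wake in the round numbered by its identifier, and no restriction of the identifiers changes that. We instead make the \emph{order} of the wake-up times comparison-based. Each time is then either \emph{global}, meaning that it does not depend on the identifiers, or it depends on the identifier of a specific node, its \emph{anchor}. A global time lets a node talk to all its neighbors, but cannot break symmetry. An anchored time can break symmetry, but its anchor lies in only one direction from the node. We work in the Cayley tree of a free group with $d$ generators, ordered so that all nodes look alike. Every node lies on $d$ monotone lines, and the hope is that it must spend an awake round on each line.

Second, no part of the graph is untouched. A finite tree has a boundary, and the boundary can start messages that travel arbitrarily far. A node might therefore learn about all $d$ lines at the expense of its neighbors. The main technical step is to construct finite subtrees, called \emph{plugs}, that can be attached to a node without disturbing it. For each direction, we take plugs that put off contacting the node for as long as possible, which defines a deadline. We then compare the deadlines for the two directions of a line. The node, together with everything attached to it, is itself a plug when seen from the other side of an edge. So in the direction where its own deadline comes first, the node has to pay before its neighbor does.

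Third, two neighbors with the same output refute a coloring, but not an MIS. For MIS we maintain the symmetry at a node and at all its neighbors simultaneously.

\medskip
{\bf Upper bound:} The lower bound charges one awake round for each \emph{pair} of opposite edges. This suggests the algorithm. We run the greedy algorithm once in increasing and once in decreasing order of identifiers, and each node joins the pass in which it waits for fewer neighbors.

\medskip
Theorem~\ref{thm:main} rules out constant awake complexity, but its growth rate is far below the known upper bounds. For MIS, our two bounds in terms of $\Delta$ are also quadratically apart.

\begin{problem}
Do coloring and MIS require awake complexity $\Omega(\log^* n)$? For fixed $\Delta$ and large $n$, does MIS require $\Omega(\Delta)$?
\end{problem}

\subsection{Related Work}\label{sec:related}

Lower bounds on awake complexity are known for global problems. Chang et al.~\cite{CDHHLP18} proved an $\Omega(\log n)$ energy bound for broadcast on a path, and Augustine-Moses-Pandurangan~\cite{AMP24} proved an $\Omega(\log n)$ awake bound for minimum spanning trees on rings. The latter matches the algorithm of~\cite{BM21}, which solves every problem in $O(\log n)$ awake rounds. These arguments cannot apply to coloring or MIS, which are easy on paths and rings. We do use a deterministic version of their argument (Claim~\ref{clm:wall}) to pad a small tree to $n$ nodes.

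The Ramsey argument of KLS goes back to work on monotonicity testing by Fischer~\cite{Fischer04} and Chakrabarty-Seshadhri~\cite{CS14}. In distributed computing, reductions to comparison-based algorithms were given by Frederickson-Lynch~\cite{FL87} and Naor-Stockmeyer~\cite{NS95}; see Grunau-Rozho\v{n}-Brandt~\cite{GRB22} for a recent use. All three assume a bound on rounds or probes that is small compared with the range of identifiers. Our anchors are a form of the canonical Ramsey theorem of Erd\H{o}s-Rado~\cite{ER50}, which Meyer auf der Heide-Wigderson applied in a similar way to memory addresses in parallel machines~\cite{MW87}. The use of ordered groups to make all nodes look alike is due to G\"o\"os-Hirvonen-Suomela~\cite{GHS13}. We fix the random bits by a union bound, as in Chang-Kopelowitz-Pettie~\cite{CKP19}.

\section{The Lower Bound}\label{sec:lb}

Fix integers $d>A\ge0$, where $A$ is the awake complexity and $2d$ is the degree bound. We use the following parameters.
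\begin{itemize}
\item[] $D=(2d+1)^3$: bound on the number of edges at which we attach plugs.
\item[] $M=4d^2D$: number of alternative plugs for an edge.
\item[] $J=D\binom{A+AM}{A}$: number of size scales.
\item[] $R=(2D)^{J+3}$: growth of the tree in one stage.
\item[] $K=D\cdot R^{(2d+1)A+1}$: bound on the size of all the trees we construct.
\end{itemize}
Note that $\log\log K=O((A+1)\log(2d))$. Theorems~\ref{thm:main} and~\ref{thm:degree} both follow from the next statement.

\begin{theorem}\label{thm:lb}
For every $c\ge2$ there is an $n_0$, with $\log^* n_0=O(K+\log^* c)$, such that the following holds for all $n\ge n_0$. No algorithm with awake complexity $A$ and error $1/n_0$ computes a $c$-coloring of $n$-node trees of maximum degree at most $2d$. If $d\ge2A^2+2A+2$, then no such algorithm computes an MIS.
\end{theorem}

\subsection{Deterministic Algorithms on Small Trees}\label{sec:small}

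Call a deterministic algorithm \emph{$A$-bounded} if its behavior is defined for every sequence of received messages, its wake-up rounds are strictly increasing, and every node halts after at most $A$ awake rounds with an output in $[c]$. (For MIS, $c=2$.) Any deterministic algorithm can be made $A$-bounded by adding default behavior, without changing its successful executions.

We first show that a short path can shield one part of a tree from the rest. In the next claim, every node of the path has degree two in the surrounding tree, with port $1$ leading left and port $2$ leading right.

\begin{claim}\label{clm:wall}
Fix an $A$-bounded algorithm and $a\ge0$. Any $3^a$ identifiers can be arranged on a path so that the first $a$ awake rounds of the middle node, and the messages it receives in them, are the same in every tree containing the path.
\end{claim}

\begin{proof}
The case $a=0$ is trivial. Given $3^{a+1}$ identifiers, form three such paths for $a$. For each middle node, the state after $a$ awake rounds is determined by its own path. So are its next wake-up round (which is $\infty$ if it has halted) and the messages it sends in that round. Concatenate the three paths, placing in the center one whose next wake-up round $r$ is earliest. If $r=\infty$, we are done. Otherwise, everything that the two outer middle nodes send up to and including round $r$ is determined. Hence so is the execution of all nodes between them, through round $r$.
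\end{proof}

\begin{claim}\label{clm:small}
For every $N\ge K$ there is an $n_0$, with $\log^* n_0\le\log^* N+O(1)$, such that the following holds for $n\ge n_0$. Suppose that some algorithm with awake complexity $A$ and error $1/n_0$ computes a $c$-coloring (respectively, an MIS) of $n$-node trees of maximum degree at most $2d$. Then there is an $A$-bounded algorithm with the following guarantee. On every tree with between $2$ and $K$ nodes, maximum degree at most $2d$, and distinct labels from $[N]$, it outputs a $c$-coloring (respectively, an independent set that dominates every non-leaf).
\end{claim}

\begin{proof}
Let $N'=N(3^A+2)$. Let $\cF$ be the family of port-numbered trees on $[n]$, of maximum degree at most $2d$, that are formed as follows. Take a tree on a subset of $[N']$, and append to one of its nodes a path through all the other identifiers in increasing order, with a fixed rule for the ports on this path. A member of $\cF$ is determined by listing where each port of each identifier in $[N']$ leads. So $|\cF|\le(N'+2)^{2dN'}$, and we set $n_0=(N'+2)^{2dN'}+1$. By a union bound, we can fix the shared random string and one private string per identifier so that the algorithm succeeds on all of $\cF$. Make the resulting deterministic algorithm $A$-bounded.

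Split $[N']$ into $N$ blocks of $3^A+2$ identifiers. Block $x$ supplies a \emph{head}, a path as in Claim~\ref{clm:wall} with $a=A$, and a \emph{cap}. Given a tree $T$ labeled from $[N]$, build $T^+$ as follows. The node labeled $x$ gets the head of block $x$ as its identifier. If it is a leaf, append to it the path of block $x$, followed by the cap. The algorithm can be simulated on $T^+$ by the nodes of $T$ at no extra cost, since a leaf can catch up on the execution of its appended nodes whenever it wakes.

Now append all unused identifiers to one cap, to get a member of $\cF$. By Claim~\ref{clm:wall}, the middle node of the path next to this cap has the same execution as in $T^+$. Hence so do the nodes of $T$. Their outputs are therefore part of a correct solution, and the non-leaves of $T$ have no neighbors outside $T$.
\end{proof}

\subsection{Converting to Comparison-based Schedules}\label{sec:ramsey}

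Let $F$ be the free group on $d$ generators, and let $\Sigma$ consist of the generators and their inverses. The \emph{Cayley tree} has node set $F$, and joins $v$ to $vs$ for each $s\in\Sigma$. We call $s$ the \emph{direction} of this edge at $v$. Left multiplication by $g\in F$ is a \emph{translation}. It is an automorphism that preserves directions. We fix an order on $F$ given by the following classical fact.

\begin{fact}[see \cite{CR16}]\label{fact:order}
There is a linear order on $F$ such that $u<v$ implies $gu<gv$ for all $g,u,v\in F$.
\end{fact}

From now on, a \emph{tree} is a subtree of the Cayley tree with between $2$ and $K$ nodes. Each node numbers its ports according to a fixed ordering of $\Sigma$.

A view records everything a node could have learned. Formally, a \emph{view at $v$} is a tuple $V=(v,P,I_1,\dots,I_j)$ with $0\le j\le A$. The set $P\subseteq\Sigma$ holds the directions in which $v$ has a neighbor. The entry $I_i$ describes the $i$th awake round. It assigns to each $s\in P$ either a blank, or a view at $vs$ whose direction set contains $s^{-1}$. Let $\nodes(V)$ be the set of nodes at which $V$, or a view nested in $V$, is located. We only consider views with $|\nodes(V)|\le K$ and nesting depth at most $AK$. Translations act on views in the obvious way.

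\begin{definition}\label{def:invariant}
An \emph{invariant algorithm} has a linearly ordered set $\TT$ of \emph{times}, with least element $0$ and greatest element $\infty$, on which $F$ acts by order-preserving bijections. It assigns to each view $V$ a time $\wake(V)>0$ and an output $\out(V)$. The following conditions hold.
\begin{enumerate}
\item For all $g\in F$, $\wake(gV)=g\,\wake(V)$ and $\out(gV)=\out(V)$.
\item If $V$ has $A$ entries, then $\wake(V)=\infty$. If $\wake(V)<\infty$ and $V'$ extends $V$ by one entry, then $\wake(V')>\wake(V)$.
\item Each time $\theta$ is of one of two kinds. Either it is \emph{global}, meaning that $g\theta=\theta$ for all $g$, or it has an \emph{anchor} $\anc(\theta)\in F$, and $\anc(g\theta)=g\,\anc(\theta)$ for all $g$.
\end{enumerate}
\end{definition}

The times $0$ and $\infty$ are global. The \emph{run} on a tree $T$ starts with each node $v$ holding the view $(v,P)$, where $P$ is its set of directions in $T$. In each step, let $\theta$ be the least value of $\wake$ among the current views. If $\theta=\infty$, the run ends and each node outputs $\out$ of its view. Otherwise the nodes attaining $\theta$ are \emph{awake at time $\theta$}. Each of them appends an entry that holds the current views of its awake neighbors. There are at most $AK$ steps, so all views stay within the limits above.

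An edge has a \emph{meeting} at time $\theta$ if both its ends are awake then. We write $V_T(v,\tau)$ for the view of $v$ after all steps at times at most $\tau$, and call it the \emph{$\tau$-view}. We write $V_T(v,\tau^-)$ for the view after all steps at times less than $\tau$. For global $\tau$, we have $V_{gT}(gv,\tau)=gV_T(v,\tau)$, and likewise for $\tau^-$.

\begin{fact}[\cite{ER52}]\label{fact:ramsey}
For all $k,m,w\ge2$ there is an $N\ge m$, with $\log^* N=O(k+\log^*(mw))$, such that every $w$-coloring of the $k$-subsets of $[N]$ has a monochromatic set of size $m$.
\end{fact}

\begin{claim}\label{clm:ramsey}
There is an $N\ge K$, with $\log^* N=O(K+\log^* c)$, such that the following holds. For every $A$-bounded algorithm on labels $[N]$, there are an invariant algorithm and a set $X\subseteq[N]$ of size $3K$ such that the two algorithms give the same outputs on every tree $T$, under every increasing labeling $T\to X$.
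\end{claim}

\begin{proof}
A view $V$ and an injective labeling $x$ of $\nodes(V)$ determine a state of the $A$-bounded algorithm, by recursion on $V$. (A halted state stays unchanged.) Let $t(V,x)$ be the next wake-up round in this state, or $\infty$ if it has halted. Let $o(V,x)\in[c]$ be its output, or $1$ if it has not halted. Translating both $V$ and $x$ changes neither value.

A \emph{pattern} is a view at the identity together with an increasing map from its nodes to $[2K]$. A $2K$-subset of $[N]$ turns each pattern into a labeled view, by replacing $i$ with the $i$th smallest element of the subset. Color the subset by the following data. For each pattern, record $o$ and whether $t=\infty$. For each two patterns, record whether the first value of $t$ is less than, equal to, or greater than the second.

If $\nu_h$ counts the views at the identity of nesting depth at most $h$, then $\nu_{h+1}\le4^d(A+1)(\nu_h+1)^{2dA}$. So the number $w$ of colors has $\log^* w\le\log^*(K+c)+O(1)$. By Fact~\ref{fact:ramsey}, there is a monochromatic set of size $5K$. Let $X$ be its $3K$ smallest elements. Any set of at most $2K$ elements of $X$ is an initial segment of a $2K$-subset of the monochromatic set. This gives the following property, for increasing labelings $x,x'$ into $X$.
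\begin{quote}
$(\ast)$ The value $o(V,x)$, and whether $t(V,x)=\infty$, depend only on $V$. The outcome of comparing $t(V,x)$ with $t(V',x')$ depends only on $V$, $V'$, and the relative order of the labels that $x$ and $x'$ assign.
\end{quote}
All labelings below are increasing and into $X$. Set $\out(V)=o(V,x)$. Write $V\preceq V'$ if $t(V,x)\le t(V',x)$ for a labeling $x$ of $\nodes(V)\cup\nodes(V')$. By $(\ast)$, the choice of $x$ does not matter. The relation is transitive, since any three views have a common labeling. Let $\TT$ be the set of equivalence classes of this total preorder, with a new least element $0$. Let $\wake(V)$ be the class of $V$. The halted views form the greatest class, which we call $\infty$. By Fact~\ref{fact:order}, translations preserve $\preceq$, so $F$ acts on $\TT$. Conditions 1 and 2 of Definition~\ref{def:invariant} follow.

For Condition 3, call $p\in\nodes(V)$ \emph{essential} if $t(V,x)\ne t(V,x')$ for two labelings that differ only at $p$. By $(\ast)$, this then holds for every two such labelings. Suppose $\wake(V)=\wake(V')$ and $p$ is essential for $V$. Take labelings $x,x'$ of $\nodes(V)\cup\nodes(V')$ that differ only at $p$. Then
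\[
t(V',x)=t(V,x)\ne t(V,x')=t(V',x'),
\]
so $p$ is essential for $V'$. Thus the set of essential nodes depends only on the time $\wake(V)$, and it moves with translations. If it is nonempty, let the anchor be its least element. If it is empty, then $t(V,x)$ does not depend on $x$, because any labeling can be turned into the smallest one by lowering one label at a time. In that case $t(gV,\cdot)$ is the same constant, and $\wake(V)$ is global.

Finally, fix a tree $T$ and a labeling $x$ of it. For views with nodes in $T$, the times $\wake(V)$ are ordered exactly as the rounds $t(V,x)$. By induction on the steps, the run on $T$ is the execution of the $A$-bounded algorithm.
\end{proof}

\subsection{Two Core Theorems for Invariant Algorithms}\label{sec:core}

Most of the remaining work goes into the following two statements.

\begin{theorem}\label{thm:twin}
For every invariant algorithm, there is a tree in which two adjacent nodes have the same output.
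\end{theorem}

\begin{theorem}\label{thm:star}
Let $d\ge2A^2+2A+2$. For every invariant algorithm, there is a tree containing $\{1\}\cup\Sigma$ in which each node of $\{1\}\cup\Sigma$ has a neighbor with the same output as its own.
\end{theorem}

We derive the main results first.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take $N$ from Claim~\ref{clm:ramsey} and $n_0$ from Claim~\ref{clm:small}. A coloring algorithm would yield an invariant algorithm that properly colors every tree, contradicting Theorem~\ref{thm:twin}. An MIS algorithm would yield an invariant algorithm that outputs an independent set dominating all non-leaves. In the tree of Theorem~\ref{thm:star}, independence keeps every node of $\{1\}\cup\Sigma$ out of this set. So the non-leaf $1$ is not dominated, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:degree}]
For Theorem~\ref{thm:main}, let $A$ be the awake complexity on $n$ nodes, and set $d=2A^2+2A+2$ and $c=2d+1$. Theorem~\ref{thm:lb} forces $n<n_0$. Hence $\log^* n=O(K)$, and $\log\log\log^* n=O((A+1)\log(A+2))$.

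For Theorem~\ref{thm:degree}, set $d=\lfloor\Delta/2\rfloor$. For large $n$, Theorem~\ref{thm:lb} rules out coloring for every $A<d$. It rules out MIS whenever $4(A^2+A+1)\le\Delta$, and in particular whenever $A\le\sqrt\Delta/2-1$.
\end{proof}

\section{Maintaining Symmetry in the Cayley Tree}\label{sec:tools}

Fix an invariant algorithm. We will build the hard tree in stages, where each stage extends a symmetry from one global time to a later one. This section sets up the tools for one stage.

\subsection{Grafts and Templates}

Edges are now oriented. The edge $e=(v,vs)$ has \emph{tail} $v$ and \emph{head} $vs$, and its reverse is $\bar e=(vs,v)$. Deleting $e$ splits the Cayley tree in two, and $H_e$ denotes the side containing the head. So $H_e$ and $H_{\bar e}$ partition $F$. The \emph{mate} of $e$ is $e^*=(v,vs^{-1})$, and we call $\{e,e^*\}$ a \emph{pair at $v$}. The translation $\gamma_e=vsv^{-1}$ moves the tail of $e$ to its head. Note that
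\[
\gamma_e e^*=\bar e,\qquad \gamma_{e^*}=\gamma_e^{-1},\qquad \gamma_{ge}=g\gamma_eg^{-1}.
\]
If trees $T$ and $S$ both contain $e$, then \emph{grafting $S$ onto $T$ at $e$} gives the tree $(T\setminus H_e)\cup(S\cap H_e)$.

\begin{claim}\label{clm:graft}
Suppose that each end of $e$ has the same $\tau$-view in $T$ as in $S$, and graft $S$ onto $T$ at $e$. In the new tree, nodes outside $H_e$ have their $\tau$-views from $T$, and nodes in $H_e$ have their $\tau$-views from $S$.
\end{claim}

\begin{proof}
A view determines all earlier views of its node, and the times at which the node was awake. So up to time $\tau$, each end of $e$ is awake at the same times, and sends the same views, in both runs. Hence the run on $T$ outside $H_e$ and the run on $S$ inside $H_e$ fit together into the run on the new tree, up to time $\tau$.
\end{proof}

For a global time $\tau$, the edge $e=(v,vs)$ is \emph{$\tau$-symmetric} in $T$ if $V_T(vs,\tau)=\gamma_eV_T(v,\tau)$. The two ends of an $\infty$-symmetric edge have the same output.

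\begin{definition}\label{def:template}
A \emph{template} $(T,\tau,Q,\cL)$ consists of a tree $T$, a global time $\tau$, a set $Q\subseteq T$ with $1\in Q\subseteq\{1\}\cup\Sigma$, and a set $\cL$ of \emph{live} edges of $T$. Every live edge has its tail in $Q$ and its head outside $Q$, is $\tau$-symmetric in $T$, and has a live mate.
\end{definition}

The sides $H_e$ of the live edges are pairwise disjoint and avoid $Q$. There are at most $(2d+1)^2$ live edges. The \emph{initial template} has as its tree the ball of radius $2$ around $1$, with $\tau=0$, $Q=\{1\}$, and all $2d$ edges out of $1$ live. It has at most $D$ nodes.

\begin{observation}\label{obs:shift}
In a template, each end of a live edge $e$ has the same $\tau$-view in $T$ as in $\gamma_eT$.
\end{observation}

\begin{proof}
Let $e=(q,qs)$. In $\gamma_eT$, the $\tau$-view of $qs$ is $\gamma_eV_T(q,\tau)$, and that of $q$ is $\gamma_eV_T(qs^{-1},\tau)$. By the symmetry of $e$ and of $e^*$, these equal $V_T(qs,\tau)$ and $V_T(q,\tau)$.
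\end{proof}

\begin{definition}\label{def:quiet}
Consider the run on a tree, and global times $\tau<\phi$. An edge $f$ is \emph{ignored in $(\tau,\phi)$} if every time in this open interval at which the tail of $f$ is awake has an anchor, and the anchor lies outside $H_f$. It is \emph{quiet in $(\tau,\phi)$} if, in addition, it has no meeting in this interval.
\end{definition}

The sides of the edges out of a node are disjoint, so an anchor lies in at most one of them. This is what lets us charge edges to awake rounds.

\begin{observation}\label{obs:charge}
Suppose $v$ is awake at exactly $b$ times in $(\tau,\phi)$, none of them global. Then at most $b$ pairs at $v$ contain an edge that is not ignored in $(\tau,\phi)$.
\end{observation}

\subsection{Plugs and Deadlines}

Throughout this subsection, fix a template $(T,\tau,Q,\cL)$ with $\tau<\infty$ and $R|T|\le K$. The run on a tree \emph{with $e$ muted} is defined like the usual run, except that after time $\tau$ the two ends of $e$ receive only blanks from each other. After time $\tau$, each side of a muted edge evolves on its own, starting from its $\tau$-views. The muted and unmuted runs agree before the first meeting on $e$ after $\tau$. The same nodes are also awake in both runs at the time of that meeting.

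A \emph{plug} for a live edge $e$ is a tree $S$ containing $e$ in which each end of $e$ has the same $\tau$-view as in $T$. For instance, $T$ is a plug. Consider the run on $S$ with $e$ muted. Let $W_e(S)$ be the set of times after $\tau$ at which the head of $e$ is awake and that have an anchor outside $H_e$. Think of these as the attempts of the plug to contact the tail of $e$. Note that $|W_e(S)|\le A$.

We need the skew version of Bollob\'as's set-pair inequality.

\begin{fact}[\cite{Frankl82,Kalai84}]\label{fact:skew}
Let $W_1,\dots,W_k$ be sets of size at most $a$, and let $Z_1,\dots,Z_k$ be sets of size at most $b$. Suppose $W_i\cap Z_i=\emptyset$ for all $i$, and $W_i\cap Z_j\ne\emptyset$ for all $i<j$. Then $k\le\binom{a+b}{a}$.
\end{fact}

The next claim gives each live edge a deadline. Every plug makes an attempt by the deadline, even if it is fairly large. Before the deadline, there are small plugs whose attempts are unpredictable.

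\begin{claim}\label{clm:deadline}
There is a $\sigma$ with $|T|\le\sigma\le(2D)^J|T|$, and there are times $\lambda_e>\tau$, such that the following hold for every $e\in\cL$.
\begin{enumerate}
\item If $\lambda_e<\infty$, then for every plug $S$ for $e$ with $|S|\le2D\sigma$, the set $W_e(S)$ contains a time that is at most $\lambda_e$.
\item There are plugs $S_{e,1},\dots,S_{e,M}$ for $e$ (not necessarily distinct), each of size at most $\sigma$, such that the $M$ sets $W_e(S_{e,i})\cap(\tau,\lambda_e)$ are pairwise disjoint.
\end{enumerate}
\end{claim}

\begin{proof}
For $0\le j\le J+1$, let $\cW_e^j$ be the family of sets $W_e(S)$ over all plugs of size at most $(2D)^j|T|$. These families are finite and nonempty, and they grow with $j$. A \emph{blocker} of a family is a set of at most $AM$ times that intersects every member. Call $j\le J$ \emph{unstable for $e$} if some blocker $Z_j$ of $\cW_e^j$ is disjoint from some $W_j\in\cW_e^{j+1}$. If $i<j$ are both unstable, then $W_i\in\cW_e^j$, so $W_i\cap Z_j\ne\emptyset$. By Fact~\ref{fact:skew}, at most $\binom{A+AM}{A}$ indices are unstable for $e$. Since $|\cL|\le D$, some $j\in\{0,\dots,J\}$ is unstable for no live edge. Set $\sigma=(2D)^j|T|$.

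Let $\lambda_e$ be the minimum of $\max Z$ over the blockers $Z$ of $\cW_e^j$, or $\infty$ if there is no blocker. The minimum exists, since we may restrict $Z$ to the finite union of the family. A blocker attaining the minimum also blocks $\cW_e^{j+1}$, which gives the first part.

For the second part, choose the plugs one at a time. Let $Z$ be the union of the sets $W_e(S_{e,i})\cap(\tau,\lambda_e)$ chosen so far. It has at most $AM$ elements, all less than $\lambda_e$, so it is not a blocker of $\cW_e^j$. Take as the next plug one of size at most $\sigma$ with $W_e(S)\cap Z=\emptyset$.
\end{proof}

Fix these deadlines and plugs. We attach the plugs to trees that are assembled from translates of $T$.

\begin{definition}\label{def:frame}
A \emph{frame} is a tree $Y$ containing $1$, with $|Y|\le D|T|$, together with at most $D$ \emph{boundary edges} of $Y$. The sides $H_f$ of the boundary edges are pairwise disjoint and avoid $1$. Each boundary edge is given in the form $f=ge$, with $g\in F$ and $e\in\cL$, and each end of $f$ has the same $\tau$-view in $Y$ as in $gT$.

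The \emph{random completion} $\widetilde Y$ is obtained by grafting $gS_{e,i}$ at each boundary edge $ge$, where $i\in[M]$ is chosen uniformly and independently for each boundary edge.
\end{definition}

For example, $T$ is a frame with boundary $\cL$. By Claim~\ref{clm:graft}, every node of $\widetilde Y$ keeps the $\tau$-view that it had in $Y$ or in its translated plug. In particular, the $\tau$-views of the ends of each boundary edge are unchanged. Also,
\[
|\widetilde Y|\le D|T|+D\sigma\le2D\sigma\le(2D)^{J+1}|T|.
\]

Call $\widetilde Y$ \emph{good} if the following holds for every two boundary edges of the form $ge$ and $ge^*$, and every global time $\phi>\tau$: if both edges are ignored in $(\tau,\phi)$, then both are quiet in $(\tau,\phi)$. The next claim is the heart of the proof.

\begin{claim}\label{clm:race}
The random completion of a frame is good with probability greater than $1-1/(4d)$.
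\end{claim}

\begin{proof}
Consider a boundary edge $f=ge$ at which $gS_{e,i}$ was grafted, and the run on $\widetilde Y$ with $f$ muted. In this run, the times after $\tau$ at which the head of $f$ is awake and that are anchored outside $H_f$ form the set $gW_e(S_{e,i})$. Call $f$ \emph{safe} if, in this run, the tail of $f$ is not awake at any time in $g\big(W_e(S_{e,i})\cap(\tau,\lambda_e)\big)$.

The at most $A$ times at which the tail is awake in this run do not depend on $i$. By the second part of Claim~\ref{clm:deadline}, each of them rules out at most one value of $i$. So $f$ is unsafe with probability at most $A/M$. All boundary edges are safe except with probability $DA/M<1/(4d)$. We show that $\widetilde Y$ is good in that case.

Suppose the boundary edges $f=ge$ and $f^*=ge^*$, with common tail $v$, are ignored in $(\tau,\phi)$. Let $\mu_f$ be the time of the first meeting on $f$ after $\tau$, or $\infty$ if there is none. If $\mu_f<\phi$, then $\mu_f$ is anchored outside $H_f$, because $f$ is ignored. Both ends of $f$ are awake at time $\mu_f$ in the run with $f$ muted as well. So $\mu_f\in gW_e(S_{e,i})$, and safety gives $\mu_f\ge g\lambda_e$. The same argument applies to $f^*$. Hence
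\begin{equation}\label{eq:mu}
\mu_f\ge\min(\phi,g\lambda_e),\qquad \mu_{f^*}\ge\min(\phi,g\lambda_{e^*}).
\end{equation}
Since $\phi$ is global, translating a time does not change how it compares with $\phi$. So it suffices to prove that $\lambda_e\ge\phi$ and $\lambda_{e^*}\ge\phi$.

Suppose not. Since $\gamma_{e^*}=\gamma_e^{-1}$, either $\gamma_e\lambda_{e^*}\le\lambda_e$ or $\gamma_{e^*}\lambda_e\le\lambda_{e^*}$. Exchanging $e$ and $e^*$ if necessary, assume the former. At least one of the two sides of this inequality is less than $\phi$, so $\gamma_e\lambda_{e^*}<\phi$. In particular, $\lambda_{e^*}<\infty$.

Let $h=g\gamma_e$, so that $he^*=\bar f$. The ends of $f$ have the same $\tau$-views in $\widetilde Y$ as in $gT$. By Observation~\ref{obs:shift}, these are also their $\tau$-views in $hT$. Therefore $h^{-1}\widetilde Y$ is a plug for $e^*$, and its size is at most $2D\sigma$. Apply the first part of Claim~\ref{clm:deadline} to this plug, and translate by $h$. We find that, in the run on $\widetilde Y$ with $f$ muted, the head $v$ of $\bar f$ is awake at a time $\theta$ with
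\[
\tau<\theta\le g\gamma_e\lambda_{e^*}\qquad\text{and}\qquad\anc(\theta)\in H_f.
\]
Now $\theta<\phi$ and $\theta\le g\lambda_e$, so $\theta\le\mu_f$ by~\eqref{eq:mu}. Hence $v$ is awake at time $\theta$ in the unmuted run too. This contradicts the assumption that $f$ is ignored in $(\tau,\phi)$.
\end{proof}

\subsection{Advancing to the Next Global Time}

Once the live edges are quiet, we can copy the tree across them. This extends the symmetry through the next global time.

\begin{claim}\label{clm:advance}
Let $(Y,\tau,Q,\cL)$ be a template with $D^2|Y|\le K$, and let $\phi>\tau$ be global. Suppose every live edge is quiet in $(\tau,\phi)$. Then there is a template $(T',\phi,Q,\cL)$ with $|T'|\le D^2|Y|$, such that $V_{T'}(q,\phi^-)=V_Y(q,\phi^-)$ for all $q\in Q$.
\end{claim}

\begin{proof}
Start with $Y$, and graft $\gamma_eY$ at each $e\in\cL$. Then, for all $e,e'\in\cL$ with $e'\ne e^*$, graft $\gamma_e\gamma_{e'}Y$ at $\gamma_ee'$. Call the result $T'$. It consists of at most $1+|\cL|^2\le D^2$ \emph{pieces}, each taken from a translate of $Y$. An edge between two pieces is a \emph{seam}. Each seam has the form $f=ge$ with $e\in\cL$. Its tail is in a piece from $gY$, and its head is in a piece from $g\gamma_eY$. Note that $\bar f=g\gamma_ee^*$.

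We claim that before time $\phi$, every node behaves in $T'$ as it does in the translate that its piece came from. Up to time $\tau$, this follows from Observation~\ref{obs:shift} and Claim~\ref{clm:graft}. We continue by induction over the steps in $(\tau,\phi)$. Take a seam $f$ as above. The edge $f$ is quiet in $gY$, and $\bar f$ is quiet in $g\gamma_eY$. So the tail of $f$ is awake only at times anchored outside $H_f$, and its head only at times anchored outside $H_{\bar f}$. These two sides cover $F$, so the two ends are never awake together. Thus neither end hears anything across the seam, exactly as in its own translate. This proves the claim, and in particular the last assertion of the statement.

It remains to show that each live edge $e=(q,qs)$ is $\phi$-symmetric in $T'$. Write $U(v)=V_Y(v,\phi^-)$, and compare the views in $T'$ just before time $\phi$.
\begin{itemize}
\item The node $q$ has the view $U(q)$. Its neighbor across a live edge $e'$ has the view $\gamma_{e'}U(q)$. Any other neighbor $v$ has the view $U(v)$.
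\item The node $qs=\gamma_eq$ has the view $\gamma_eU(q)$. For a live edge $e'$ out of $q$, its neighbor across $\gamma_ee'$ has the view $\gamma_e\gamma_{e'}U(q)$. (This includes $e'=e^*$, where the neighbor is $q$.) Any other neighbor $\gamma_ev$ has the view $\gamma_eU(v)$.
\end{itemize}
The second list is the translate of the first by $\gamma_e$. The $\phi$-view of a node is determined by the views that it and its neighbors hold just before $\phi$. Since $\phi$ is global, it follows that $V_{T'}(qs,\phi)=\gamma_eV_{T'}(q,\phi)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:twin}}\label{sec:twin}

Start from the initial template, and keep $Q=\{1\}$ throughout. Given a template $(T,\tau,\{1\},\cL)$ with $\tau<\infty$, one stage proceeds as follows.

By Claim~\ref{clm:race}, the frame $T$ with boundary $\cL$ has a good completion $\widetilde T$. Let $\phi$ be the first global time after $\tau$ at which node $1$ is awake in $\widetilde T$, or $\infty$ if there is none. Let $\cL'$ consist of the live pairs in which both edges are ignored in $(\tau,\phi)$. The $\tau$-views at the ends of live edges are the same in $\widetilde T$ as in $T$, so $(\widetilde T,\tau,\{1\},\cL')$ is a template. Since $\widetilde T$ is good, all edges of $\cL'$ are quiet in $(\tau,\phi)$. Claim~\ref{clm:advance} now gives a template $(T',\phi,\{1\},\cL')$ with $|T'|\le(2D)^{J+1}D^2|T|\le R|T|$.

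Node $1$ has the same view in $T'$ as in $\widetilde T$ just before $\phi$, and this view extends its $\tau$-view in $T$. So the awake rounds of node $1$ accumulate from stage to stage, and there are at most $A$ of them in all. If $\phi<\infty$, then node $1$ is awake at time $\phi$ in $T'$. Hence we reach $\tau=\infty$ within $A+1$ stages, and all the size conditions hold by the choice of $K$.

By Observation~\ref{obs:charge}, each discarded pair is charged to a different awake round of node $1$. We began with $d>A$ pairs, so some edge is still live at the end. It is $\infty$-symmetric, so its two ends have the same output.\qed

\section{Proof of Theorem~\ref{thm:star}}\label{sec:star}

We again start from the initial template, but now $Q$ grows. Call $s\in\Sigma$ \emph{live} if the edge $(1,s)$ is live. We maintain the invariant that every $s\in\Sigma$ is either live or in $Q$. So when a pair at $1$ is discarded, both heads must join $Q$, with live pairs of their own. To prepare for this, we place a copy of the template at every live neighbor before attaching plugs.

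Let $(T,\tau,Q,\cL)$ be the current template, with $\tau<\infty$ and $R|T|\le K$. Form $Y$ by grafting $sT$ onto $T$ at $(1,s)$, for every live $s$. Its boundary edges are
\begin{itemize}
\item the edges $e\in\cL$ whose tail is not $1$, and
\item the edges $se$, for every live $s$ and every $e\in\cL$ other than $(1,s^{-1})$.
\end{itemize}
There are at most $(2d+1)|\cL|\le D$ of them. By Observation~\ref{obs:shift} and Claim~\ref{clm:graft}, $Y$ is a frame. Let $\widetilde Y$ be its random completion.

The live neighbors of $1$ are not among the chosen plugs, so they might contact node $1$ early. Call a live $s$ \emph{eager} if the following happens in the run on $\widetilde Y$ with $(1,s)$ muted. Node $s$ is awake at some time after $\tau$ that is anchored outside $H_{(1,s)}$, and it has not been awake at any global time between $\tau$ and that time.

\begin{claim}\label{clm:eager}
Some outcome of $\widetilde Y$ is good and has at most $2A$ eager neighbors.
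\end{claim}

\begin{proof}
Let $\widetilde T$ be the random completion of the frame $T$ with boundary $\cL$. For live $s$, let $E_s$ be the following event about the run on $\widetilde T$ with $(1,s)$ muted. Node $1$ is awake at some time after $\tau$ that is anchored in $H_{(1,s)}$, and it has not been awake at any global time between $\tau$ and that time.

The part of $\widetilde Y$ inside $H_{(1,s)}$, with its $\tau$-views, is distributed as the translate by $s$ of the part of $\widetilde T$ outside $H_{(1,s^{-1})}$, with its $\tau$-views. Also, $sH_{(1,s^{-1})}$ is the complement of $H_{(1,s)}$. So $s$ is eager with probability exactly $\Pr[E_{s^{-1}}]$.

Suppose $\widetilde T$ is good. Let $\psi$ be the first global time after $\tau$ at which node $1$ is awake in $\widetilde T$, or $\infty$ if there is none. By Observation~\ref{obs:charge}, all but at most $A$ live pairs at $1$ have both edges ignored, and hence quiet, in $(\tau,\psi)$. Muting an edge $(1,s)$ of such a pair changes nothing before time $\psi$. If $\psi<\infty$, node $1$ is still awake at time $\psi$. So $E_s$ fails. Thus at most $2A$ of the events $E_s$ hold when $\widetilde T$ is good.

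By Claim~\ref{clm:race}, the expected number of eager neighbors is at most $2A+2d\cdot\frac1{4d}=2A+\frac12$. Add a penalty of $2A+1$ to this number whenever $\widetilde Y$ is not good. Since $2A+1<2d$, Claim~\ref{clm:race} shows that the expected total is less than $2A+1$. Any outcome with total less than $2A+1$ is as required.
\end{proof}

Fix such an outcome $\widetilde Y$. Let $\phi$ be the first global time after $\tau$ at which some node of $\{1\}\cup\Sigma$ is awake in $\widetilde Y$, or $\infty$ if there is none. Call the stage \emph{active} if node $1$ is awake at some time in $(\tau,\phi)$. We obtain $Q'$ and $\cL'$ from $Q$ and $\cL$ in three steps.
\begin{enumerate}
\item If the stage is active, discard each live pair at $1$ in which some edge is not ignored in $(\tau,\phi)$, or some head is eager.
\item Add to $Q$ each head $s$ of a pair discarded in Step 1. Make $(s,ss')$ live for every $s'\notin\{s,s^{-1}\}$ that was live at the start of the stage.
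\item At every node other than $1$ in the new $Q$, discard each live pair in which some edge is not ignored in $(\tau,\phi)$.
\end{enumerate}

\begin{claim}\label{clm:stage}
The tuple $(\widetilde Y,\tau,Q',\cL')$ is a template, and every edge of $\cL'$ is quiet in $(\tau,\phi)$.
\end{claim}

\begin{proof}
A pair of $\cL'$ at a node other than $1$ is a pair of boundary edges $ge$ and $ge^*$ of the frame. Their ends have the same $\tau$-views in $\widetilde Y$ as in $gT$, so both edges are $\tau$-symmetric. They are ignored by Step 3, and hence quiet, since $\widetilde Y$ is good.

Now take $(1,s)\in\cL'$. Its ends have the same $\tau$-views as in $T$, so it is $\tau$-symmetric. If the stage is not active, it is trivially quiet. Otherwise it is ignored, by Step 1. Suppose its first meeting after $\tau$ is at a time $\mu<\phi$. Then $\mu$ is anchored outside $H_{(1,s)}$. Node $s$ is awake at time $\mu$ in the run with $(1,s)$ muted. By the choice of $\phi$, it is not awake at any global time in $(\tau,\mu)$. So $s$ is eager, contradicting Step 1.
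\end{proof}

Claim~\ref{clm:advance} now gives the next template $(T',\phi,Q',\cL')$, with $|T'|\le R|T|$. Step 2 preserves the invariant. Nodes never leave $Q$, and the view of a node of $Q$ at the end of a stage extends its view at the start. So the awake rounds of each such node accumulate over the stages, as before.

\medskip\noindent{\bf The process ends.} We show that if $\phi<\infty$, then some node of $Q$ is awake in $(\tau,\phi]$. Some node of $\{1\}\cup\Sigma$ is awake at time $\phi$ in $\widetilde Y$. If it is not in $Q$, then it is a live neighbor $s$. Let $\theta$ be the first time after $\tau$ at which node $1$ is awake, or $\infty$ if there is none. The edge $(1,s)$ is $\tau$-symmetric, so the corresponding time for $s$ is $s\theta$. Hence $s\theta\le\phi$, and since $\phi$ is global, $\theta\le\phi$. So node $1$ is awake in $(\tau,\phi]$. In either case the same awake round occurs in $T'$, because the views of $Q$ just before $\phi$ are preserved.

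There are at most $2d+1$ nodes in $Q$, with at most $A$ awake rounds each. So we reach $\tau=\infty$ within $(2d+1)A+1$ stages, and all the size conditions hold by the choice of $K$.

\medskip\noindent{\bf Every node of $Q$ keeps a live pair.} By Observation~\ref{obs:charge}, node $1$ loses at most $A$ pairs in total because of edges that are not ignored. There are at most $A$ active stages, and in each it loses at most $2A$ pairs because of eager neighbors. So node $1$ always has at least
\[
d-A-2A^2\ge A+2
\]
live pairs. Any other node therefore receives at least $A+1$ live pairs when it joins $Q$. By Observation~\ref{obs:charge}, it loses at most $A$ of them in Step 3, over all stages.

\medskip
In the final template, every node of $Q$ is the tail of an $\infty$-symmetric edge. By the invariant, every node of $\Sigma\setminus Q$ is the head of one. So each node of $\{1\}\cup\Sigma$ has a neighbor with the same output.\qed

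\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Identify each node with its identifier. All nodes wake in round $1$ and exchange identifiers. Call a node \emph{low} if it has at most $\lfloor\Delta/2\rfloor$ smaller neighbors, and \emph{high} otherwise. A high node has at most $\Delta-\lfloor\Delta/2\rfloor-1\le\lfloor\Delta/2\rfloor$ larger neighbors. We simulate the sequential greedy algorithm, first on the low nodes in increasing order, and then on the high nodes in decreasing order.
\begin{enumerate}
\item A low node $v$ listens in round $1+u$ for each smaller neighbor $u$. It then chooses its output greedily, and announces it in round $1+v$.
\item All nodes wake in round $n+2$, and the low nodes announce their outputs again.
\item A high node $v$ listens in round $2n+3-u$ for each larger neighbor $u$. It then chooses its output greedily, and announces it in round $2n+3-v$.
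\end{enumerate}
When a node chooses its output, it knows the outputs of all its neighbors that come earlier in the greedy order. So the result is a $(\Delta+1)$-coloring or an MIS, according to the greedy rule used. Each node is awake for at most $\lfloor\Delta/2\rfloor+3$ rounds.\qed

\end{document}
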